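\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\isom}{\overset{\sim}{\rightarrow}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\rmm}{\rho^{\mathfrak{m}}}
\newcommand{\Zpb}{\overline{\mathbb{Z}}_p}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{Z})}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Zeta morphisms for universal deformations by gluing in weight two}
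\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakamura proved that Kato's zeta morphisms for the newforms lifting an odd absolutely irreducible mod $p$ Galois representation are the specializations of a single zeta morphism over the universal deformation ring. In this article, we give a short proof of his theorem which uses neither completed cohomology nor the $p$-adic Langlands correspondence. Their place is taken by a saturation property of the Hecke algebras in the tower $X_1(Np^s)$, which we deduce from N\'eron models and $q$-expansions. Over the big Hecke algebra, the proof works for every prime $p$ and needs no local hypothesis at $p$.
\end{abstract}

\maketitle
\pagestyle{plain}
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Zeta morphisms in families}
Let $p$ be a prime. We identify $\overline{\Q}_p$ with $\CC$ by a fixed isomorphism. A \emph{newform} will always be a normalized cuspidal newform $f=\sum a_m(f)q^m$ of weight at least two. We write $N_f$ for its level and $\rho_f:G_{\Q}\to\mathrm{GL}_2(\overline{\Q}_p)$ for its Galois representation. We normalize $\rho_f$ so that, for every $l\neq p$,
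$$P_{f,l}(u):=\det(1-\mathrm{Frob}_l\cdot u\mid\rho_f^{I_l})$$
is the Euler polynomial of $f$ at $l$ \cite{Ca86}, where $\mathrm{Frob}_l$ is a geometric Frobenius. Kato \cite{Ka04} attached to $f$ a canonical linear map
$$\zz(f):\rho_f^*\to H^1_{\mathrm{Iw}}(\Z[1/N_fp],\rho_f^*(1)),$$
whose dual exponentials are the twisted critical $L$-values of $f$. His conjectures in \cite{Ka93} predict that these maps vary in families.

Let $\Sigma$ be a finite set of primes containing $p$, and let $\rb:G_{\Q}\to\mathrm{GL}_2(\FF)$ be odd, absolutely irreducible and unramified outside $\Sigma$, where $\FF$ is a finite field of characteristic $p$. Let $\rho^u$ be its universal deformation unramified outside $\Sigma$, with coefficient ring $R=R_{\rb,\Sigma}$. We say that a newform $f$ is a \emph{point of $R$} if $\rho_f$ is the specialization of $\rho^u$ at a homomorphism $x_f:R\to\Zpb$. Let $\TT$ be the image of $R$ in $\prod_f\Zpb$, where $f$ runs over the points of weight two, and let $\rmm$ be the base change of $\rho^u$ to $\TT$. Thus $\TT$ is the projective limit of the $\rb$-parts of the weight two Hecke algebras of all levels supported on $\Sigma$ (see \S\ref{s:part}). It is the big Hecke algebra $\TT_{\rb,\Sigma}$ of \cite{Em} and \cite{Na23}. For $l\notin\Sigma$, put $P_l(u):=\det(1-\mathrm{Frob}_l\cdot u\mid\rho^u)$. The remaining notation is explained at the end of the introduction.

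\begin{thm}\label{main}
There are $\TT$-linear maps
$$\zz_{\Sigma,n}(\rmm):(\rmm)^*\to H^1_{\mathrm{Iw}}(\Z[1/\Sigma_n,\zeta_n],(\rmm)^*(1)),$$
one for each $n\geq1$ prime to $\Sigma$, with the following properties.
\begin{itemize}
\item[(i)] $\zz_{\Sigma,n}(\rmm)\circ\tau=\sigma_{-1}\cdot\zz_{\Sigma,n}(\rmm)$, where $\tau$ is complex conjugation.
\item[(ii)] For a prime $l\notin\Sigma$, corestriction from $\Q(\zeta_{nl})$ to $\Q(\zeta_n)$ gives
$$\mathrm{Cor}\circ\zz_{\Sigma,nl}(\rmm)=\begin{cases}\zz_{\Sigma,n}(\rmm)&\text{if }l\mid n,\\ P_l(\sigma_l^{-1})\cdot\zz_{\Sigma,n}(\rmm)&\text{if }l\nmid n.\end{cases}$$
\item[(iii)] Let $f$ be a newform, of any weight $k\geq2$, which is a point of $R$. Then $x_f$ factors through $\TT$, and the specialization of $\zz_{\Sigma,1}(\rmm)$ at $x_f$ is
$$\prod_{l\in\Sigma\setminus\{p\}}P_{f,l}(\sigma_l^{-1})\cdot\zz(f).$$
\end{itemize}
\end{thm}

To pass from $\TT$ to $R$ we quote the same comparison of rings as Nakamura does. It is \cite[Corollary 3.8]{Bo01}, in the form obtained in the proof of \cite[Theorem 1.2.3]{Em}, and it plays no part in the proof of Theorem \ref{main}.

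\begin{thm}[B\"ockle]\label{RT}
Suppose that $p\geq3$, that $\rb|_{G_{\Q(\zeta_p)}}$ is absolutely irreducible, and that $\rb|_{G_{\Q_p}}$ is not a twist of a representation of the form $\mat1*01$ or $\mat1*0{\overline{\varepsilon}}$. Then $R\to\TT$ is an isomorphism.
\end{thm}

\begin{corollary}\label{cor}
Under the hypotheses of Theorem $\ref{RT}$, Theorem $\ref{main}$ holds with $(R,\rho^u)$ in place of $(\TT,\rmm)$.
\end{corollary}

The hypotheses of Theorem \ref{RT} are among those of Nakamura's main theorem \cite[Theorem 1.1]{Na23}, so Corollary \ref{cor} contains that theorem. In \cite{Na23} the statement over $\TT$ is proved when $p\geq5$, when $\rb|_{G_{\Q_p}}$ has only scalar endomorphisms, and when $\rb|_{G_{\Q_p}}$ is not a twist of $\mat1*0{\overline{\varepsilon}^{\pm1}}$. Theorem \ref{main} needs none of these conditions.

We now compare our proof with earlier work. Nakamura first constructs a zeta morphism on completed homology. He then uses Emerton's local-global compatibility \cite{Em} to write completed homology as a tensor product, and removes the local factors using the local Langlands correspondence in families for $l\neq p$ and Pa\v{s}k\={u}nas' projective envelopes for $l=p$. His proof of (iii) also uses Pa\v{s}k\={u}nas' description of the potentially semi-stable deformation rings. Colmez and Wang \cite{CW} interpolate Kato's classes by a second method, based on their own proof of Emerton's factorization. It too rests on the $p$-adic local Langlands correspondence, and their integral factorization excludes the case where $\rb|_{G_{\Q_p}}$ is scalar. These are the two constructions known to us. The proof below takes from \cite{Ka04} only theorems about one newform or one modular curve at a time, and otherwise uses classical facts about modular curves.

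Several of our steps have precedents. Ochiai \cite{Oc06} glued Kato's morphisms along Hida families, and Kim, Lee and Ponsinet \cite{KLP} proved congruences between them in small weight. The idea of sending Manin symbols to Beilinson--Kato elements is due to Kato \cite[\S13]{Ka04} and to Fukaya and Kato \cite{FK24}. Kato and Nakamura \cite[\S3.3]{Na23} used the irreducibility of $\rb$ to remove the auxiliary factors from these elements, and Step 1 in the proof of Proposition \ref{glue} is a version of their argument. The change of weight in Lemma \ref{moment} comes from Kato's construction \cite[\S8]{Ka04}, and Lemma \ref{morita} is essentially due to Carayol \cite{Ca94}.

The ingredient that we believe to be new is Theorem \ref{sat}, together with its use for gluing. Agashe, Ribet and Stein \cite{ARS12} used $q$-expansions to compare the Hecke algebra with its saturation in $\mathrm{End}(J_0(N))$ when $p^2\nmid N$. The description of N\'eron differentials by their expansions at all cusps is familiar from work on the Manin constant; see \cite{CNS}. Expansions at $\infty$ with values in the dual of $\TT$ also underlie the Kirillov model of \cite{CW}.

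\subsection{Outline of the proof of the main theorem}
Let $\TT_N$ be the $\rb$-part of the weight two Hecke algebra of level $N$. Since $\TT_N\otimes\CC$ is a product of fields, Kato's morphisms for the individual newforms define a zeta morphism $\zz_N$ over it. We must show that $\zz_N$ is defined over $\TT_N$.

By Kato's reciprocity law, the map induced by $\zz_N$ on the homology of $X_1(N)$ sends Manin symbols to integral classes. As these symbols generate, $\zz_N$ is defined over the ring $\widetilde{\TT}_N$ of elements of $\TT_N[1/p]$ that preserve the integral homology. This ring may be larger than $\TT_N$. We show, however, that $\widetilde{\TT}_{N'}$ maps into $\TT_N$ for a suitable multiple $N'$ of $N$. Indeed, elements of $\widetilde{\TT}_{N'}$ are $p$-adic endomorphisms of the Jacobian, so they preserve N\'eron differentials. A form which is integral at $\infty$ becomes a N\'eron differential high enough in the tower, because the ramification at the other cusps absorbs its denominators. The duality between Hecke operators and $q$-expansions then gives the claim.

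The limit of the $\zz_N$ is the required map, and (i) and (ii) can be checked at the points of weight two. Property (iii) in weight $k$ follows because, modulo $p^s$, Kato's elements and modular symbols of weight $k$ are images of those of weight two under one and the same map.

\subsection{Contents of the article}
In \S2 we prove the saturation theorem and describe the $\rb$-part of the homology of modular curves. In \S3 we state the theorems of Kato that we use and draw their consequences for a single newform. In \S4 we construct $\zz_{\Sigma,n}(\rmm)$ and prove Theorem \ref{main}. The appendix proves two algebraic lemmas and is independent of the other sections.

\subsection*{Notation}
We take $R$ to be an algebra over the ring of integers $\OO\subset\Zpb$ of a finite extension of $\Q_p$ with residue field $\FF$, and write $\mathfrak m$ for the maximal ideal of $R$. We put $V:=(\rho^u)^*$, and $M_{\CC}:=M\otimes_{\OO}\CC$ for an $\OO$-module $M$. We write $\zeta_m:=e^{2\pi i/m}$, $\zeta:=(\zeta_{p^m})_m\in\Z_p(1)$, and $\varepsilon$ for the cyclotomic character. A \emph{$\Sigma$-level} is an integer $N\geq5$ whose set of prime divisors is $\Sigma$.

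The letter $n$ denotes a positive integer prime to $\Sigma$, and $\Sigma_n$ consists of $\Sigma$ and the primes dividing $n$. We put $\Gamma_n:=\mathrm{Gal}(\Q(\zeta_{np^\infty})/\Q)$, and $\sigma_a\in\Gamma_n$ raises roots of unity to the power $a$. For a compact Galois module $T$ unramified outside $\Sigma_n$, we abbreviate
$$\HH_n(T):=H^1_{\mathrm{Iw}}(\Z[1/\Sigma_n,\zeta_n],T(1))=\varprojlim_mH^1(\Z[1/\Sigma_n,\zeta_{np^m}],T(1)).$$
This functor commutes with projective limits, and it does not change when more primes are inverted \cite[Appendix B]{Ru00}. A \emph{lattice} in a $\overline{\Q}_p$-representation $W$ is a Galois-stable finite free $\OO'$-module $T$ with $W=T\otimes_{\OO'}\CC$, where $\OO'\supset\OO$ is the ring of integers of a finite extension of $\Q_p$. We then put $\HH_n(W):=\HH_n(T)\otimes_{\OO'}\CC$.

\section{Hecke algebras and homology of modular curves}

\subsection{Integral differentials}
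For $N\geq5$, let $Y_1(N)$ be the curve over $\Q$ classifying elliptic curves with a point of order $N$. Let $X_1(N)$ be its compactification and $J_1(N)$ the Jacobian. We identify $F\in S_2(\Gamma_1(N))$ with the differential $F\,dq/q$ on $X_1(N)$ or on $J_1(N)$. We call a $q$-expansion \emph{integral} if its coefficients lie in $\Zpb$.

For $\gamma=\mat abcd\in\SL$, the cusp $\gamma\infty$ has width $w_N(\gamma):=N/\gcd(c,N)$. In the local parameter $u=q^{1/w_N(\gamma)}$ at this cusp, the expansion of $F\,dq/q$ is $w_N(\gamma)\,(F|_2\gamma)\,du/u$. So the differentials that are integral at every cusp form the $\Zpb$-module
$$\mathcal L(N):=\{F\in S_2(\Gamma_1(N))\mid w_N(\gamma)\,F|_2\gamma\text{ is integral for all }\gamma\in\SL\}.$$

\begin{lemma}\label{neron}
If the prime-to-$p$ part of $N$ is at least $5$, then $\mathcal L(N)$ is stable under $\mathrm{End}_{\Q}(J_1(N))$.
\end{lemma}
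\begin{proof}
Let $A:=\Z_p[\zeta_N]$, and let $\mathcal X/A$ be the compactified moduli scheme of the Katz--Mazur problem $[\mathrm{bal}.\Gamma_1(N)]^{\mathrm{can}}$, which is representable by our assumption on $N$. It is a model of $X_1(N)$, finite and flat over the $j$-line, and regular away from the cusps \cite[Theorem 5.1.1]{KM85}. Its completion along each cusp is $\mathrm{Spf}\,A[[u]]$, with $u$ as above. Indeed, for $[\Gamma(N)]^{\mathrm{can}}$ the completion is $\mathrm{Spf}\,A[[q^{1/N}]]$ \cite[Theorem 10.9.1]{KM85}, and $\mathcal X$ is the quotient of that curve by the unipotent subgroup of $\mathrm{SL}_2(\Z/N\Z)$, in which the stabilizer of a cusp multiplies $q^{1/N}$ by roots of unity.

Each component of the special fibre surjects onto the $j$-line, so it meets a cusp. Hence the regular scheme $\mathcal X$ is smooth over $A$ outside finitely many closed points. A holomorphic differential on the generic fibre therefore extends to a section of the dualizing sheaf $\omega_{\mathcal X/A}$ if and only if it has no pole along any component of the special fibre. This holds if and only if its expansion at each cusp lies in $A[[u]]\,du$. Thus
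$$\mathcal L(N)=H^0(\mathcal X,\omega_{\mathcal X/A})\otimes_A\Zpb.$$

Since $\mathcal X$ is regular and has a section, Raynaud's theorem \cite[\S9.5, Theorem 4]{BLR90} says that $\mathrm{Pic}^0_{\mathcal X/A}$ is the identity component of the N\'eron model of $J_1(N)$ over $A$. Its Lie algebra is $H^1(\mathcal X,\mathcal O_{\mathcal X})$ \cite[\S8.4, Theorem 1]{BLR90}. By duality, $H^0(\mathcal X,\omega_{\mathcal X/A})$ is the module of invariant differentials of the N\'eron model. Every endomorphism of $J_1(N)$ extends to the N\'eron model, and so preserves this module.
\end{proof}

\begin{lemma}\label{absorb}
If $F\in S_2(\Gamma_1(M))$ has integral $q$-expansion at $\infty$, then $F\in\mathcal L(Mp^s)$ for all large $s$.
\end{lemma}
\begin{proof}
The forms $F|_2\gamma$ for $\gamma\in\SL$ are finite in number and have bounded denominators. Take $s$ so large that all the $p^sF|_2\gamma$ are integral. Let $p^e$ be the exact power of $p$ dividing $M$, and let $\gamma=\mat abcd$. If $p^e\nmid c$, then $p^s$ divides $w_{Mp^s}(\gamma)$. If $p^e\mid c$, then $F|_2\gamma$ is already integral. This is the $q$-expansion principle in the form \cite[VII, 3.12]{DR73}: the group $\Gamma_0(p^e)$ preserves the forms of level $M$ that are integral at $\infty$, as it fixes the component through $\infty$ of the special fibre of $X(M)$. In both cases $w_{Mp^s}(\gamma)F|_2\gamma$ is integral.
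\end{proof}

\subsection{Saturation of the Hecke algebra in the tower}
For a $\Sigma$-level $N$, let $h(N)\subset\mathrm{End}_{\Q}(J_1(N))\otimes\OO$ be the $\OO$-algebra generated by the operators $T_m$ and $\langle m\rangle$ with $m$ prime to $\Sigma$. They act on $S_2(\Gamma_1(N))$ by pull-back in the usual way, and on $H_1(X_1(N),\OO)$ by push-forward. The eigensystems $x_f$ of the weight two newforms with $N_f\mid N$ give an isomorphism $h(N)_{\CC}\isom\prod_f\CC$. For $\Sigma$-levels $N\mid N'$ there is a natural surjection $h(N')\to h(N)$.

\begin{thm}\label{sat}
Suppose that $\Sigma\neq\{p\}$. Every $\Sigma$-level $N$ divides a $\Sigma$-level $N'$ with the following property: if $t\in h(N')[1/p]$ preserves $H_1(X_1(N'),\OO)$, then its image $\overline t\in h(N)[1/p]$ lies in $h(N)$.
\end{thm}
\begin{proof}
For a weight two newform $f$ with $N_f\mid N$, put $f^\circ:=\sum_{(m,N)=1}a_m(f)q^m$. This is a linear combination of the forms $f(dz)$ with $d\mid N^2$. So it lies in $S_2(\Gamma_1(N^3))$ and has the eigensystem $x_f$ away from $\Sigma$. Given $\phi\in\mathrm{Hom}_{\OO}(h(N),\OO)$, write $\phi=\sum_f\alpha_fx_f$ with $\alpha_f\in\CC$, and set
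$$F_\phi:=\sum_f\alpha_ff^\circ=\sum_{(m,N)=1}\phi(T_m)q^m.$$
This form is integral at $\infty$. Applying Lemma \ref{absorb} as $\phi$ runs over a basis, we find $N'=N^3p^s$ such that $F_\phi\in\mathcal L(N')$ for every $\phi$. The prime-to-$p$ part of $N'$ is at least $8$.

Let $t$ be as in the statement, and put $J:=J_1(N')$. An endomorphism of $J$ that kills $J[m]$ is divisible by $m$, so $\mathrm{End}_{\Q}(J)$ is saturated in $\mathrm{End}(H_1(J,\Z))$. Hence $t\in\mathrm{End}_{\Q}(J)\otimes\OO$, and Lemma \ref{neron} gives $tF_\phi\in\mathcal L(N')$. In particular,
$$\phi(\overline t)=\sum_f\alpha_fx_f(\overline t)=a_1(tF_\phi)\in\Zpb.$$
Since this holds for every $\phi$, we have $\overline t\in h(N)$.
\end{proof}

\subsection{The $\rb$-part of the homology}\label{s:part}
Let $\mathcal H$ be the $p$-adic Tate module of the universal elliptic curve, tensored with $\OO$. For $k\geq2$ put
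$$W_k(N):=H^1(Y_1(N)_{\overline{\Q}},\mathrm{Sym}^{k-2}\mathcal H)(1)=H_1^{BM}(Y_1(N)(\CC),\mathrm{Sym}^{k-2}\mathcal H).$$
In Kato's notation this is $V_{k,\OO}(Y_1(N))(k-1)$. We let Hecke operators act on it covariantly; these are Kato's operators $T'(m)$.

For a newform $f$ of weight $k$, let $W_f$ be the largest quotient of $W_k(N_f)_{\CC}$ on which $T'(m)=a_m(f)$ for all $m$ prime to $N_f$. (For small $N_f$, one takes invariants from a Galois cover, as in \cite{Ka04}.) This is Kato's $V(f^*)(k-1)$, where $f^*$ is the complex conjugate form, and it is isomorphic to $\rho_f^*$. If $f$ is a point of $R$, we identify $W_f$ with $V\otimes_{R,x_f}\CC$. The identification is unique up to a scalar, so the choice has no effect on linear maps $W_f\to\HH_n(W_f)$.

If $N_f\mid N$, push-forward along $Y_1(N)\to Y_1(N_f)$ gives a map
$$\lambda_{f,1}:W_k(N)\to W_f,$$
whose image spans $W_f$. If $k=2$ and $dN_f\mid N$, we define $\lambda_{f,d}$ in the same way from the degeneracy map $z\mapsto dz$. All these maps of curves are defined over $\Q$.

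\begin{defn}\label{typic}
An $\OO[G_{\Q}]$-module is \emph{typic} if it is isomorphic to $V\otimes_RX$ for an $R$-module $X$ that is finitely generated over $\OO$.
\end{defn}

Let $N$ be a $\Sigma$-level, and let $\mathcal P_N$ be the set of weight two points $f$ of $R$ with $N_f\mid N$. Let $\TT_N$ be the image of $R$ in $\prod_{f\in\mathcal P_N}\CC$. Since $R$ is topologically generated by the traces of Frobenius elements \cite{Ca94}, the ring $\TT_N$ is the local factor of $h(N)$ attached to $\rb$ (or zero, if $\mathcal P_N$ is empty). We have
$$(\TT_N)_{\CC}=\prod_{f\in\mathcal P_N}\CC,\qquad\TT=\varprojlim_N\TT_N.$$
Let $H_N$ be the direct summand of $H_1(X_1(N),\OO)$ cut out by $\TT_N$. By the theory of newforms, the maps $\lambda_{f,d}$ give an isomorphism
\begin{equation}\label{old}
(H_N)_{\CC}\isom\bigoplus_{f\in\mathcal P_N}\ \bigoplus_{d\mid N/N_f}W_f.
\end{equation}
So $H_N$ embeds in a finite sum of typic lattices. By Lemma \ref{morita} we may write
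$$H_N=V\otimes_RM_N,$$
where $M_N$ is a faithful $\TT_N$-module which is finite and free over $\OO$.

Since $\rb$ is absolutely irreducible, the cusps contribute nothing to the $\rb$-part of $W_2(N)$. The Hecke decomposition therefore reads $W_2(N)=H_N\oplus H_N'$, where the constituents of $(H_N')_{\CC}$ are characters and representations $W_g$ with $g\notin\mathcal P_N$. In particular $\rb^*$ is not a constituent of $H_N'/p$. Hence every $\OO[G_{\Q}]$-linear map from $W_2(N)$ to a typic module factors through $H_N$. We will project classes from $W_2(N)$ to $H_N$ without changing notation.

\section{Kato's zeta elements and zeta morphisms}

In this section $N$ is a $\Sigma$-level, and $c>1$ is an integer with $c\equiv1\pmod{6nN}$.

\subsection{Modular symbols and zeta elements}
We recall the definitions of \cite[\S\S2, 4, 5, 8]{Ka04}. Let $Y(L)$ classify elliptic curves with a basis $(e_1,e_2)$ of the $L$-torsion. An element $\xi=\mat ab{a'}{b'}\in\SL$ acts on $Y(L)$, with $\xi^*e_1=ae_1+be_2$ and $\xi^*e_2=a'e_1+b'e_2$. For $N\mid L$, the point $(L/N)e_2$ defines a map $Y(L)\to Y_1(N)$. For $p^s\mid L$, the points $(L/p^s)e_i$ form a basis of $\mathcal H/p^s$, which we again call $e_1,e_2$.

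Let $\delta_L\in H_1^{BM}(Y(L)(\CC),\Z)$ be the class of the path
$$(0,\infty)\ni y\mapsto\bigl(\CC/(\Z iy+\Z),\ iy/L,\ 1/L\bigr).$$
Let ${}_c\kappa_L\in H^1(\Z[1/L],H^1(Y(L)_{\overline{\Q}},\Z_p(2)))$ be the image, under the Chern class map, of the symbol $\{{}_cg_{1/L,0},{}_cg_{0,1/L}\}\in K_2(Y(L))$ of two Siegel units. As $L$ runs over the multiples of $N$ with set of prime divisors $\Sigma_n$, both families are compatible with traces; for ${}_c\kappa_L$ this is \cite[Proposition 2.3]{Ka04}.

For $\xi\in\SL$ and a homogeneous $\Phi\in\Z[X,Y]$ of degree $k-2$, one obtains classes
$$\delta_N(\xi,\Phi)\in W_k(N),\qquad{}_c\kappa_{N,n}(\xi,\Phi)\in\HH_n(W_k(N)).$$
They are determined by the following congruences modulo $p^s$, for all $m,s\geq1$ and any such $L$ divisible by $Nnp^{m+s}$:
\begin{equation}\label{def}
\begin{aligned}
\delta_N(\xi,\Phi)&\equiv\mathrm{Tr}_{Y(L)/Y_1(N)}\ \xi^*\bigl(\delta_L\cup\Phi(e_1,e_2)\bigr),\\
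{}_c\kappa_{N,n}(\xi,\Phi)_m&\equiv\mathrm{Tr}_{Y(L)/Y_1(N)\otimes\Q(\zeta_{np^m})}\ \xi^*\bigl({}_c\kappa_L\cup\Phi(e_1,e_2)\bigr).
\end{aligned}
\end{equation}
The subscript $m$ denotes the component over $\Q(\zeta_{np^m})$, and the second trace uses the Weil pairing and Shapiro's lemma. For $\Phi_j:=X^{j-1}Y^{k-1-j}$ with $1\leq j\leq k-1$, these classes are Kato's
$$\delta_{1,N}(k,j,\xi)\otimes\zeta^{\otimes(k-1)}\qquad\text{and}\qquad\bigl({}_{c,c}z^{(p)}_{1,N,np^m}(k,0,j,\xi,\Sigma_n)\bigr)_m.$$
We also put $\Phi_\xi:=(aY-a'X)^{k-2}$, so that $\xi^*\Phi_\xi(e_1,e_2)=e_2^{k-2}$.

\begin{lemma}\label{manin}
The classes $\delta_N(\xi,\Phi)$ generate the $\OO$-module $W_k(N)$. The classes $\delta_N(\xi,\Phi_\xi)$ span $W_k(N)_{\CC}$.
\end{lemma}
\begin{proof}
The first claim is Manin's argument \cite{Ma72}. The translates of the imaginary axis under $\SL$ cut $Y_1(N)(\CC)$ into open triangles, on which $H_1^{BM}$ vanishes. So $W_k(N)$ is generated by these edges with arbitrary coefficients, that is, by the $\delta_N(\xi,\Phi)$.

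The class $\delta_N(\xi,\Phi)$ is linear in $\Phi$ and depends only on $\xi$ modulo $N$. As $\xi$ varies in one class modulo $N$, the ratio $a:a'$ takes infinitely many values. The corresponding $\Phi_\xi$ then span the homogeneous polynomials of degree $k-2$ over $\Q$, by Vandermonde's determinant. This proves the second claim.
\end{proof}

\begin{lemma}\label{moment}
For each $s\geq1$ there is an $\OO[G_{\Q}]$-linear map
$$\theta_s:W_2(Np^s)\to W_k(N)/p^s$$
which sends $\delta_{Np^s}(\xi,1)$ to $\delta_N(\xi,\Phi_\xi)$ for every $\xi$. If $c\equiv1\pmod{6nNp^s}$, then the induced map on $\HH_n$ sends ${}_c\kappa_{Np^s,n}(\xi,1)$ to the image of ${}_c\kappa_{N,n}(\xi,\Phi_\xi)$.
\end{lemma}
\begin{proof}
On $Y_1(Np^s)$, let $e$ be the section of $\mathcal H/p^s$ given by $N$ times the universal point. Put $\theta_s(x):=\mathrm{Tr}_{Y_1(Np^s)/Y_1(N)}(x\cup e^{k-2})$. Its target is $W_k(N)/p^s$, because $H^2$ vanishes on an affine curve over $\overline{\Q}$. The pull-back of $e^{k-2}$ to $Y(L)$ is $e_2^{k-2}=\xi^*\Phi_\xi(e_1,e_2)$. Both claims now follow from (\ref{def}) and the projection formula.
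\end{proof}

\subsection{Recall of Kato's theorems}
Let $W$ be $W_k(N)_{\CC}$, or $W_f$ for a newform $f$ of weight $k$. Put
$$D(W):=\mathrm{Fil}^0D_{\mathrm{dR}}(W(2-k)).$$
The comparison theorem of $p$-adic Hodge theory identifies $D(W)$ with $M_k(\Gamma_1(N))$ in the first case, and with the line $\CC f^*$ in the second. The Eichler--Shimura period map, followed by $\otimes\,\zeta^{\otimes(k-1)}$, gives a map $\mathrm{per}:D(W)\to W$. To match Kato's signs, we put $w^{\pm}:=\frac12(w\pm(-1)^{k-1}\tau w)$ for $w\in W$. By the Eichler--Shimura isomorphism, both maps $\mathrm{per}^{\pm}:D(W_f)\to W_f^{\pm}$ are isomorphisms of lines.

Let $\chi$ be a character of $\Gamma_n$ of finite order, viewed as a Dirichlet character modulo $np^m$ for some $m\geq1$. Given $x\in\HH_n(W)$, take the component of $x\otimes\zeta^{\otimes(1-k)}$ over $\Q(\zeta_{np^m})$, and write its dual exponential at $p$ as $\sum_i\omega_i\otimes y_i\in D(W)\otimes_{\Q}\Q(\zeta_{np^m})$. We define
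$$r_\chi(x):=\sum_i\ \sum_{a\in(\Z/np^m\Z)^\times}\chi(a)\,\sigma_a(y_i)\,\mathrm{per}(\omega_i)^{\chi(-1)}\ \in W.$$
The dual exponential carries corestriction to the trace. So $r_\chi$ is independent of $m$, and $r_\chi\circ\mathrm{Cor}=r_\chi$ on $\HH_{nl}(W)$. By functoriality, $r_\chi$ commutes with the maps $\lambda_{f,d}$. It is $\OO[[\Gamma_n]]$-linear for the character $\varepsilon^{k-1}\chi^{-1}$; in particular,
\begin{equation}\label{equiv}
r_\chi(\sigma_ax)=a^{k-1}\chi(a)^{-1}r_\chi(x).
\end{equation}

For a finite set of primes $S$, put $L_S(f,\chi,s):=\sum_{(m,S)=1}\chi(m)a_m(f)m^{-s}$. Let $Z_S(\chi,s)$ be the operator on $W_k(N)_{\CC}$ defined by the same series with $T'(m)$ in place of $a_m(f)$. Values at $s=k-1$ are taken by analytic continuation.

\begin{thm}[\cite{Ka04}]\label{kato}
Let $f$ be a newform of weight $k$.
\begin{itemize}
\item[(1)] $\HH_1(W_f)$ is free of rank one over $\OO[[\Gamma_1]]\otimes_{\OO}\CC$.
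\item[(2)] Kato's morphism $\zz(f):W_f\to\HH_1(W_f)$ satisfies, for every finite order character $\chi$ of $\Gamma_1$,
$$r_\chi(\zz(f)(w))=L_{\{p\}}(f,\chi,k-1)\,w^{\chi(-1)}.$$
\item[(3)] $L_{\{p\}}(f,\chi,k-1)\neq0$ for all but finitely many such $\chi$.
\item[(4)] For $\xi\in\SL$, $1\leq j\leq k-1$, and every finite order character $\chi$ of $\Gamma_n$,
\begin{multline*}
r_\chi({}_c\kappa_{N,n}(\xi,\Phi_j))\\
=(c^2-c^{k-j}\chi(c)^{-1})(c^2-c^j\chi(c)^{-1})\,Z_{\Sigma_n}(\chi,k-1)\,\delta_N(\xi,\Phi_j)^{\chi(-1)}.
\end{multline*}
\end{itemize}
\end{thm}

In \cite{Ka04}, (1) is Theorem 12.4(2) and (2) is Theorem 12.5(1) with $r=k-1$, both applied to $f^*$. As in \cite{Na23}, $\zz(f)$ means Kato's map for $f^*$ with source twisted by $\zeta^{\otimes(k-1)}$ and target by $\zeta^{\otimes k}$. Statement (3) is due to Jacquet--Shalika and Rohrlich, and is recalled there as Theorem 13.5. Statement (4) combines Theorems 9.6 and 5.6 with $(r,r')=(k-1,j)$; these are the push-forwards to $Y_1(N)$ of Theorems 9.5 and 4.6.

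\subsection{Zeta morphisms for newforms over $\Q(\zeta_n)$}
The following extension of $\zz(f)$ appears in \cite[Appendix A]{Na23}. We deduce it from Theorem \ref{kato} for the twists of $f$.

\begin{prop}\label{single}
Let $f$ be a newform of weight $k$ with $N_f\mid N$. An element of $\HH_n(W_f)$ killed by all the $r_\chi$ is zero. There is a unique linear map $\zz_{\Sigma,n}(f):W_f\to\HH_n(W_f)$ such that
\begin{equation}\label{char}
r_\chi(\zz_{\Sigma,n}(f)(w))=L_{\Sigma_n}(f,\chi,k-1)\,w^{\chi(-1)}
\end{equation}
for all $w\in W_f$ and all finite order characters $\chi$ of $\Gamma_n$.
\end{prop}
\begin{proof}
Suppose first that $n=1$, and let $x_0$ be a basis of $\HH_1(W_f)$. By Theorem \ref{kato}(2) and (3), $r_\chi(x_0)\neq0$ for almost all $\chi$. If all the $r_\chi$ kill $\alpha x_0$, then $\alpha$ vanishes at almost all the characters $\varepsilon^{k-1}\chi^{-1}$. So $\alpha=0$ by Weierstrass preparation. By (\ref{equiv}), the map
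\begin{equation}\label{n1}
\zz_{\Sigma,1}(f):=\prod_{l\in\Sigma\setminus\{p\}}P_{f,l}(\sigma_l^{-1})\cdot\zz(f)
\end{equation}
satisfies (\ref{char}).

In general, write $\Gamma_n=\Delta\times\Gamma_1$ with $\Delta=(\Z/n\Z)^\times$. Let $\psi$ be a character of $\Delta$, and let $g$ be the newform attached to $f\otimes\psi$, so that $W_g\simeq W_f\otimes\psi$. Restriction identifies $\HH_1(W_g)$ with the $\psi^{-1}$-eigenspace of $\HH_n(W_f)$. It identifies the line $D(W_g)$ with the $\psi^{-1}$-eigenspace of $D(W_f)\otimes_{\Q}\Q(\zeta_n)$, compatibly with dual exponentials. The latter eigenspace maps isomorphically onto $D(W_f)$ under $\omega\otimes y\mapsto\sum_{a\in\Delta}\psi(a)\sigma_a(y)\omega$.

Let $\chi$ be a finite order character of $\Gamma_1$. The map $r_{\psi\chi}$ vanishes on the other eigenspaces of $\HH_n(W_f)$. For $x\in\HH_1(W_g)$, the vectors $r_\chi(x)$ and $r_{\psi\chi}(x)$ are images of one element of $D(W_g)$, namely the $\chi$-weighted sum of the conjugates of its dual exponential. They are its images under isomorphisms
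$$D(W_g)\isom W_g^{\chi(-1)}\qquad\text{and}\qquad D(W_g)\isom W_f^{\psi\chi(-1)},$$
which depend on $\chi$ only through $\chi(-1)$. Hence there is an isomorphism of vector spaces $B:W_g\isom W_f$ such that
$$B(W_g^{\pm})=W_f^{\pm\psi(-1)}\qquad\text{and}\qquad r_{\psi\chi}=B\circ r_\chi\ \text{ on }\HH_1(W_g)\text{ for all }\chi.$$
The first claim now follows from the case $n=1$ for each $g$. Moreover, $L_{\Sigma_n}(g,\chi,s)=L_{\Sigma_n}(f,\psi\chi,s)$. So (\ref{char}) holds if we take $\zz_{\Sigma_n,1}(g)\circ B^{-1}$ as the $\psi^{-1}$-component of $\zz_{\Sigma,n}(f)$.
\end{proof}

\begin{corollary}\label{relations}
Let $f$ be as in Proposition $\ref{single}$, and let $l\notin\Sigma$ be a prime.
\begin{itemize}
\item[(1)] $\zz_{\Sigma,n}(f)\circ\tau=\sigma_{-1}\cdot\zz_{\Sigma,n}(f)$.
\item[(2)] If $l\mid n$, then $\mathrm{Cor}\circ\zz_{\Sigma,nl}(f)=\zz_{\Sigma,n}(f)$. If $l\nmid n$, then
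$$\mathrm{Cor}\circ\zz_{\Sigma,nl}(f)=P_{f,l}(\sigma_l^{-1})\cdot\zz_{\Sigma,n}(f)=\zz_{\Sigma\cup\{l\},n}(f).$$
\item[(3)] Put $\mu_{k,j}:=(c^2-c^{1-j}\sigma_c)(c^2-c^{j+1-k}\sigma_c)$. For each of the maps $\lambda=\lambda_{f,d}$ of \S$\ref{s:part}$,
$$\lambda({}_c\kappa_{N,n}(\xi,\Phi_j))=\mu_{k,j}\cdot\zz_{\Sigma,n}(f)\bigl(\lambda\delta_N(\xi,\Phi_j)\bigr).$$
\end{itemize}
\end{corollary}
\begin{proof}
In each identity, the two sides have the same image under every $r_\chi$. For (1) and (2) this follows from (\ref{equiv}) and (\ref{char}). For (3) we also use Theorem \ref{kato}(4) and the relation $\lambda\circ Z_{\Sigma_n}(\chi,s)=L_{\Sigma_n}(f,\chi,s)\,\lambda$.
\end{proof}

The element $\sigma_c$ has infinite order and $\mu_{k,j}\equiv(1-\sigma_c)^2\pmod p$. So Lemma \ref{divide} applies to $\mu_{k,j}$.

\section{Zeta morphisms over the big Hecke algebra}

\subsection{Definition of the zeta morphisms}
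For an $R$-module $X$, write $\mathcal F(X):=\HH_n(V\otimes_RX)$. By Lemma \ref{divide}, on modules that are finite over $\OO$ this functor is left exact and preserves $p$-torsion freeness. So for each $\Sigma$-level $N$ we have an inclusion
$$\mathcal F(\TT_N)\subset\mathcal F(\TT_N)_{\CC}=\prod_{f\in\mathcal P_N}\HH_n(W_f).$$
For $v\in V$ with specializations $v_f\in W_f$, define
$$\zz_N(v):=\bigl(\zz_{\Sigma,n}(f)(v_f)\bigr)_{f\in\mathcal P_N}\in\mathcal F(\TT_N)_{\CC}.$$
The maps $\zz_N$ are $R$-linear and compatible as $N$ varies.

\begin{prop}\label{glue}
We have $\zz_N(v)\in\mathcal F(\TT_N)$ for all $v\in V$.
\end{prop}
\begin{proof}
\emph{Step 1: integrality on homology.} Let $Z_N:(H_N)_{\CC}\to\HH_n(H_N)_{\CC}$ be the direct sum of the maps $\zz_{\Sigma,n}(f)$ with respect to (\ref{old}). Corollary \ref{relations}(3) gives
\begin{equation}\label{wt2}
\mu_{2,1}\cdot Z_N(\delta_N(\xi,1))={}_c\kappa_{N,n}(\xi,1)\in\HH_n(H_N).
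\end{equation}
Hence $Z_N(\delta_N(\xi,1))\in\HH_n(H_N)$ by Lemma \ref{divide}(3), and $Z_N(H_N)\subset\HH_n(H_N)$ by Lemma \ref{manin}.

\emph{Step 2: integrality over the saturation.} For $b\in M_N$, the map $t\mapsto tb$ induces $b_*:\mathcal F(\TT_N)_{\CC}\to\mathcal F(M_N)_{\CC}$. By Schur's lemma, each map $v\mapsto\lambda_{f,d}(v\otimes b)$ is a scalar multiple of $v\mapsto v_f$. Therefore
\begin{equation}\label{induced}
b_*\zz_N(v)=Z_N(v\otimes b),
\end{equation}
and this lies in $\HH_n(H_N)=\mathcal F(M_N)$ by Step 1.

Put $\widetilde{\TT}_N:=\{t\in\TT_N[1/p]\mid tM_N\subset M_N\}$, and let $b_1,\dots,b_r$ be an $\OO$-basis of $M_N$. The map $t\mapsto(tb_i)_i$ embeds $\widetilde{\TT}_N$ in $M_N^r$ with a $p$-torsion free cokernel $C$. We get an exact sequence of $p$-torsion free modules
$$0\to\mathcal F(\widetilde{\TT}_N)\to\mathcal F(M_N)^r\to\mathcal F(C).$$
The element $(b_{i*}\zz_N(v))_i$ of the middle term maps to zero in $\mathcal F(C)_{\CC}$, and hence in $\mathcal F(C)$. Thus $\zz_N(v)\in\mathcal F(\widetilde{\TT}_N)$.

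\emph{Step 3: descent to $\TT_N$.} Suppose that $\Sigma\neq\{p\}$, and take $N'$ as in Theorem \ref{sat}. An element of $\widetilde{\TT}_{N'}$, extended by zero on the other local factors of $h(N')$, preserves $H_1(X_1(N'),\OO)$. So $\widetilde{\TT}_{N'}$ maps into $\TT_N$. Since $\zz_N(v)$ is the image of $\zz_{N'}(v)\in\mathcal F(\widetilde{\TT}_{N'})$, it lies in $\mathcal F(\TT_N)$.

Finally, suppose that $\Sigma=\{p\}$, and choose a prime $l\nmid np$. Apply the case just proved to $\Sigma\cup\{l\}$ and the level $Nl$, and project from that Hecke algebra to $\TT_N$. By Corollary \ref{relations}(2), we get $P_l(\sigma_l^{-1})\zz_N(v)\in\mathcal F(\TT_N)$. Since $P_l(0)=1$, Lemma \ref{divide}(3) gives $\zz_N(v)\in\mathcal F(\TT_N)$.
\end{proof}

We can now define the $\TT$-linear map
$$\zz_{\Sigma,n}(\rmm):=\varprojlim_N\zz_N:\ (\rmm)^*=V\otimes_R\TT\longrightarrow\varprojlim_N\mathcal F(\TT_N)=\HH_n((\rmm)^*).$$

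Let $X$ be a $\TT$-module that is finite over $\OO$, and put $T:=V\otimes_RX$. Base change gives a map
$$\zz_T:T\to\HH_n(T),\qquad v\otimes b\mapsto b_*\zz_{\Sigma,n}(\rmm)(v).$$
By Lemma \ref{morita}, the maps $\zz_T$ commute with all $\OO[G_{\Q}]$-linear maps between such modules $T$. By (\ref{induced}), we have $\zz_{H_N}=Z_N$ on $H_N$.

\subsection{Specialization in arbitrary weight}

\begin{thm}\label{special}
Let $f$ be a newform of weight $k\geq2$ which is a point of $R$. Then $x_f$ factors through $\TT$, and for every $n$ the specialization of $\zz_{\Sigma,n}(\rmm)$ at $x_f$ is $\zz_{\Sigma,n}(f)$.
\end{thm}
\begin{proof}
As $\rho_f$ is unramified outside $\Sigma$, there is a $\Sigma$-level $N$ divisible by $N_f$ \cite{Ca86}. Put $\lambda:=\lambda_{f,1}$. For a large enough $\OO'$, we may scale the identification $W_f=V\otimes_{R,x_f}\CC$ so that the lattice $T:=V\otimes_{R,x_f}\OO'$ contains $\lambda(W_k(N))$. By Lemma \ref{manin}, the vectors
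$$w_\xi:=\lambda\delta_N(\xi,\Phi_\xi)\in T\qquad(\xi\in\SL)$$
span $W_f$. The module $T/p^s$ is typic, so $\lambda\circ\theta_s$ factors through a map
$$\varphi_s:H_{Np^s}\to T/p^s.$$
This map is $R$-linear by Lemma \ref{morita}, and it sends $\delta_{Np^s}(\xi,1)$ to $w_\xi$ by Lemma \ref{moment}. So the kernel of $R\to\TT$ kills every $w_\xi$ modulo $p^s$, for every $s$. Hence $x_f$ factors through $\TT$, and the specialization in question is $\zz_T$.

Fix $s$, choose $c>1$ with $c\equiv1\pmod{6nNp^s}$, and put $\mu:=(1-\sigma_c)^2$. Then $\mu_{2,1}$ and all the $\mu_{k,j}$ are congruent to $\mu$ modulo $p^s$. By Corollary \ref{relations}(3) and Lemma \ref{divide}(3), the classes $\zz_{\Sigma,n}(f)(\lambda\delta_N(\xi,\Phi_j))$ lie in $\HH_n(T)$. Since $\Phi_\xi$ is an integral combination of the $\Phi_j$, we can compute in $\HH_n(T/p^s)$:
\begin{align*}
\mu\cdot\zz_{\Sigma,n}(f)(w_\xi)&=\lambda\bigl({}_c\kappa_{N,n}(\xi,\Phi_\xi)\bigr)&&\text{by Corollary \ref{relations}(3)}\\
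&=\varphi_s\bigl({}_c\kappa_{Np^s,n}(\xi,1)\bigr)&&\text{by Lemma \ref{moment}}\\
&=\mu\cdot\varphi_s\bigl(\zz_{H_{Np^s}}(\delta_{Np^s}(\xi,1))\bigr)&&\text{by (\ref{wt2})}\\
&=\mu\cdot\zz_T(w_\xi)&&\text{by functoriality of }\zz_T.
\end{align*}
By Lemma \ref{divide}(2) we may cancel $\mu$. So $\zz_{\Sigma,n}(f)(w_\xi)$ and $\zz_T(w_\xi)$, which do not depend on $c$ or $s$, agree in $\HH_n(T/p^s)$ for every $s$. They are therefore equal. As the $w_\xi$ span $W_f$, the theorem follows.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem $\ref{main}$]
The group $\HH_n((\rmm)^*)=\varprojlim_N\mathcal F(\TT_N)$ injects into $\prod_f\HH_n(W_f)$, where $f$ runs over the weight two points of $R$. So (i) and (ii) follow from Corollary \ref{relations}(1) and (2). Property (iii) is Theorem \ref{special} for $n=1$, combined with (\ref{n1}).
\end{proof}

\begin{rem}
The same injection shows that $\zz_{\Sigma,n}(\rmm)$ is determined by its specializations in weight two. It therefore agrees with the map of \cite{Na23} whenever the latter is defined. Theorem \ref{special} also gives the comparison for general $n$ stated in \cite[\S4.2]{Na23}.
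\end{rem}

\appendix

\section{Typic modules and their Iwasawa cohomology}

Typic modules were introduced in Definition \ref{typic}.

\begin{lemma}\label{morita}
Finite sums, submodules and quotients of typic modules are typic. Every $\OO[G_{\Q}]$-linear map $V\otimes_RX\to V\otimes_RX'$ between typic modules is $\mathrm{id}\otimes g$ for a unique $R$-linear map $g:X\to X'$.
\end{lemma}
\begin{proof}
Let $R'$ be a nonzero quotient of $R$ that is finite over $\OO$. Let $B$ be the image of $\OO[G_{\Q}]$ in $\mathrm{End}_{R'}(V\otimes_RR')$. By Burnside's theorem, $B$ surjects onto $\mathrm M_2(\FF)$. The kernel is topologically nilpotent, so the matrix units lift to $B$. In a suitable basis we thus have $B=\mathrm M_2(R'')$ for an $\OO$-subalgebra $R''\subset R'$. Now $R''$ contains all traces, and these generate $R'$ \cite{Ca94}. So $B=\mathrm M_2(R')$. Any finitely many modules $X$ as in Definition \ref{typic} are modules over one such $R'$, and the lemma follows from Morita equivalence.
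\end{proof}

\begin{lemma}\label{divide}
Let $\sigma\in\Gamma_n$ have infinite order, let $Q\in R[u]$ be nonzero modulo $\mathfrak m$, and put $\mu:=Q(\sigma)$.
\begin{itemize}
\item[(1)] The functor $\HH_n$ is left exact on typic modules. In particular, if a typic module $T$ is $p$-torsion free, so is $\HH_n(T)$.
\item[(2)] $\mu$ is injective on $\HH_n(T)$ for every typic module $T$.
\item[(3)] Let $T$ be a typic lattice in $W$. If $x\in\HH_n(W)$ and $\mu x\in\HH_n(T)$, then $x\in\HH_n(T)$.
\end{itemize}
\end{lemma}
\begin{proof}
The invariants of $G_{\Q^{\mathrm{ab}}}$ in $\rb^*$ form a subrepresentation with abelian image. They vanish, since $\rb$ is absolutely irreducible. A typic module $T$ is the limit of the $T/p^s$, and these are successive extensions of copies of $\rb^*$. Hence $H^0(\Q(\zeta_{np^m}),T(1))=0$ for all $m$, which gives (1).

By (1) and passage to the limit, it suffices to prove (2) for $T=\rb^*$. The reduction of $Q$ divides $u^a(u^b-1)$ in $\FF[u]$ for some $a,b\geq1$. We may enlarge $b$ so that $\sigma^b$ lies in an open subgroup $\Gamma'\simeq\Z_p$ of $\Gamma_n$. The ring $\Omega:=\FF[[\Gamma_n]]$ is free over the domain $\FF[[\Gamma']]$. So $\sigma^b-1$, and hence $\mu$, is not a zero divisor in $\Omega$. By Shapiro's lemma,
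$$\HH_n(\rb^*)=H^1(\Z[1/\Sigma_n],\rb^*(1)\otimes_{\FF}\Omega).$$
The kernel of $\mu$ on this group is a quotient of $H^0(\Q,\rb^*(1)\otimes_{\FF}\Omega/\mu)$. The latter vanishes, because $G_{\Q^{\mathrm{ab}}}$ acts trivially on $\Omega(1)$.

For (3), note that $\HH_n(T)/p$ embeds in $\HH_n(T/p)$ by (1). So $\mu$ is injective on $\HH_n(T)/p$, and it follows that $\HH_n(T)/\mu$ is $p$-torsion free. Hence $\HH_n(T)\cap\mu\HH_n(W)=\mu\HH_n(T)$. As $\mu$ is injective on $\HH_n(W)$ by (2), this proves (3).
\end{proof}

\end{document}
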